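# FLEXIBLE POLYHEDRA IN LOBACHEVSKY SPACE AND THE RIGIDITY OF THE BLOCH GROUP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that the Strong Bellows Conjecture for polyhedra of finite volume in Lobachevsky 3-space, embedded or not, is equivalent to the Rigidity Conjecture of algebraic $K$-theory, which says that the complex numbers and the algebraic numbers have the same Bloch group. We also give a necessary and sufficient condition for a moving polygon to bound a flexible surface.

## § 1. INTRODUCTION

A *flex* of a polyhedral surface is a continuous motion in which the faces move as rigid plates hinged along the edges. R. Connelly found the first embedded flexible polyhedron [5]. He later proposed the *Strong Bellows Conjecture*: all positions of a flexible polyhedron are scissors congruent. The following is known.

(1) I.Kh. Sabitov [14] proved that *a flex in Euclidean 3-space preserves volume*; see also [6].

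(2) V. Alexandrov and R. Connelly [1] extended the conjecture to self-intersecting polyhedra, proposed a counterexample, and suggested removing its self-intersections. A.A. Gaifullin and L.S. Ignashchenko [10] found an error in this example and proved that *a Euclidean flex preserves the Dehn invariant*. By Sydler's theorem, this settles the conjecture in Euclidean 3-space.

(3) In Lobachevsky space $\mathbb H^3$, *a flex of a bounded polyhedron preserves volume* [9] *and the Dehn invariant* [10]. No analogue of Sydler's theorem is known there, and the conjecture has remained open.

Scissors congruence in $\mathbb H^3$ is governed by the Bloch group $\mathcal B(\mathbb C)$. The *Rigidity Conjecture* asserts that $\mathcal B(\mathbb C)=\mathcal B(\overline{\mathbb Q})$ or, equivalently, that $K_3^{\rm ind}(\mathbb C)=K_3^{\rm ind}(\overline{\mathbb Q})$; see [13], [16]. In this paper we show that the two conjectures are the same problem:

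*The Strong Bellows Conjecture holds for polyhedra of finite volume in $\mathbb H^3$ if and only if the Rigidity Conjecture holds. This remains true if only embedded polyhedra are considered.*

The main task is to construct enough flexible polyhedra. In § 3 we prove that every class with zero Dehn invariant is the class of a polyhedron whose edge lengths are logarithms of algebraic numbers. The same argument determines which moving polygons bound flexible surfaces. In § 4 we remove the self-intersections of the polyhedra obtained. In § 5 we flex them into algebraic position and deduce the equivalence.

We do not decide either conjecture, and our constructions need ideal vertices.

## § 2. POLYHEDRA AND THEIR CLASSES

**Basic definitions.**

A *vertex* is a point of $\mathbb H^3$ or a horoball. In the second case it is called *ideal* and is located at the centre of the horoball. For two vertices with different locations put
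$$\lambda(v,w)=e^{d/2},$$
where $d$ is the distance between them. Distances to horoballs are signed.

A *triangle* is spanned by three vertices that are not located on one line. A *polyhedron* is a closed oriented surface glued from finitely many triangles. It may be disconnected and may intersect itself. It is *embedded* if it has no self-intersections in $\mathbb H^3$; two disjoint cusps may end at the same ideal point.

A *flex* is a continuous family of polyhedra in which the number $\lambda_e$ of every edge $e$ is constant. Thus a flex preserves the intrinsic metric, also when there are ideal vertices.

Let $\mathcal P$ be the scissors congruence group of finite unions of tetrahedra with finite or ideal vertices. The *class* $[P]\in\mathcal P$ of a polyhedron, or of any 2-cycle of triangles, is the signed sum of the cones over its triangles from a generic point. For a connected embedded polyhedron this is, up to sign, the class of the enclosed solid.

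**The Bloch group.**

For an algebraically closed field $F\subset\mathbb C$, let $\mathcal P(F)$ be the group generated by symbols $[z]$, $z\in F\setminus\{0,1\}$, subject to the five-term relations. The Bloch group $\mathcal B(F)$ is the kernel of
$$\delta:\mathcal P(F)\to\Lambda^2F^*,\qquad [z]\mapsto(1-z)\wedge z .$$
Let $A$ be the multiplicative group of positive reals and $B$ the unit circle. Let $\langle z\rangle\in\mathcal P$ be the signed class of the ideal tetrahedron $(\infty,0,1,z)$. We use three standard facts [7], [8], [12], [13], [16].

(F1) The groups $\mathcal P(F)$ and $\mathcal P$ are $\mathbb Q$-vector spaces. The group $\mathcal P$ is generated by the $\langle z\rangle$ and coincides with the scissors congruence group of bounded polytopes. The map $\langle z\rangle\mapsto\frac12([z]-[\bar z])$ identifies $\mathcal P$ with the $(-1)$-eigenspace of complex conjugation in $\mathcal P(\mathbb C)$.

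(F2) Embed $A\otimes B$ in $\Lambda^2\mathbb C^*$ by $a\otimes b\mapsto a\wedge b$. The restriction of $\delta$ to $\mathcal P$ is the *Dehn invariant*
$$\Delta[P]=\sum_e\lambda_e\otimes e^{i\theta_e},$$
where the $\theta_e$ are the dihedral angles. By Matsumoto's theorem, $\Delta(\mathcal P)$ is the kernel of the map $A\otimes B\to K_2(\mathbb C)$, $a\otimes b\mapsto\{a,b\}$.

(F3) A place $\pi:\mathbb C\to F\cup\{\infty\}$ that is the identity on $F$ induces a homomorphism $\mathcal P(\mathbb C)\to\mathcal P(F)$, $[z]\mapsto[\pi z]$, where $[0]=[1]=[\infty]=0$. It is left inverse to the natural map, so $\mathcal P(F)\subset\mathcal P(\mathbb C)$.

**Lengths in a subfield.**

Let $k\subset\mathbb R$ be a real closed field and put $L=k\cap A$. The group $L$ is dense in $A$ and closed under square roots. We speak of *$k$-triangles*, *$k$-surfaces* and *$k$-polyhedra* if $\lambda_e\in L$ for all edges.

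In the hyperboloid model, points and horoballs are represented by vectors. A *body* is the image, under an isometry, of the set of vertices with coordinates in $k$. Within a body all the numbers $\lambda$ lie in $L$, and every $k$-triangle lies in a body. The points of a body are dense in $\mathbb H^3$.

Let $\mathcal A_k\subset\mathcal P$ be the subgroup generated by the tetrahedra with vertices in a body. It is countable if $k$ is.

**Lemma 1.** *Every $k$-polyhedron can be flexed to a polyhedron whose class lies in $\mathcal A_k$. If it is embedded, the flex can be chosen to consist of embedded polyhedra.*

*Proof.* The polyhedra, or the embedded polyhedra, with given combinatorics and given $\lambda_e\in k$ form a semialgebraic set defined over $k$. Each component of such a set is path connected and contains a point with coordinates in $k$ [4]. ∎

**The Dehn invariant of a chain.**

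Let $c$ be a chain of triangles whose boundary contains only edges with $\lambda_e\in L$. Consider an oriented edge $e$ with $\lambda_e\notin L$. The triangles at $e$, oriented so as to induce $e$, have coefficients $n_j$ with sum zero. If $\varphi_j$ are their angular positions about $e$, then $\theta_e=\sum n_j\varphi_j$ is well defined modulo $2\pi$. Put
$$\Delta(c)=\sum_e\lambda_e\otimes e^{i\theta_e}\in(A/L)\otimes B .$$
This is additive in $c$ and vanishes on $k$-triangles. We choose the sense of rotation so that, for a cycle, $\Delta(c)$ is the image of $\Delta[c]$.

## § 3. SURFACES WITH LENGTHS IN A GIVEN FIELD

In this section we show that the Dehn invariant is the only obstruction to constructing $k$-surfaces. We write $G=PSL_2(\mathbb C)$, and $\equiv$ denotes equality in $A/L$.

**Step 1: two simplicial complexes.**

In the upper half-space, let $(z,\rho)$ be the horoball with centre $z\in\mathbb C$ and Euclidean diameter $\rho^2$. Let $\infty_\rho$ be the horoball above height $\rho^2$. Then
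$$\lambda\big((z,\rho),(w,\rho')\big)=\frac{|z-w|}{\rho\rho'},\qquad \lambda\big(\infty_\rho,(w,\rho')\big)=\frac{\rho}{\rho'} .$$
A *node* is a horoball considered up to multiplication of $\rho$ by elements of $L$. Two nodes with different centres are *adjacent* if $\lambda\equiv1$.

Let $Y$ be the complex whose simplices are the finite sets of nodes with distinct centres. It is acyclic, because every finite subcomplex lies in a cone. Let $X\subset Y$ consist of the sets of pairwise adjacent nodes. The group $G$ acts on both complexes. A 2-cycle of $X$ gives a $k$-polyhedron: choose a horoball in each node and glue oppositely oriented edges in pairs.

An ordered triple of horoballs with distinct centres is determined up to $G$ by its three numbers $\lambda$. Changing the horoballs within their nodes multiplies these numbers by arbitrary elements of $L$. So an ordered triangle of $Y$ is determined up to $G$ by three elements of $A/L$.

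Moreover, *the three nodes of any triangle of $Y$ have a common neighbour*. Indeed, we may assume that the three numbers are the sides of a Euclidean triangle $z_1z_2z_3$. The triple is then congruent to the triple $(z_j,1)$, which has the neighbour $\infty_1$.

Put
$$\mathcal D=\{c\in C_2(Y):\partial c\in C_1(X)\}.$$
A *wedge* is a chain $[v,w,m']-[v,w,m]\in\mathcal D$, where $m$ and $m'$ are common neighbours of $v$ and $w$.

**Lemma 2.** *The group $\mathcal D$ is generated by cycles, chains of $X$, and wedges.*

*Proof.* Let $c\in\mathcal D$. Replace each triangle of $c$ by the cone over its boundary from a common neighbour. This changes $c$ by a cycle. Every triangle now has at most one edge outside $X$. Such an edge does not occur in $\partial c$, so the triangles containing it pair off into wedges. ∎

Let $M$ be the quotient of $\mathcal D$ by the chains of $X$ and the cycles of class zero. Representing a class by a cycle of $Y$, we obtain an exact sequence
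$$0\to\mathcal P/\mathcal P_X\to M\xrightarrow{\ \partial\ }H_1(X)\to0, \tag{3.1}$$
where $\mathcal P_X$ is the group of classes of 2-cycles of $X$. The Dehn invariant defines a homomorphism $\Delta:M\to(A/L)\otimes B$. Our goal is to prove that it is an isomorphism.

**Step 2: translating an edge.**

Write $\approx$ for equality of 1-chains modulo boundaries in $X$. For adjacent nodes $p=(z,\rho)$ and $q=(w,\rho')$ put
$$E(p,q)=[\infty_\rho,p]+[p,q]+[q,\infty_{\rho'}].$$
The triangles $[p,q,r]$ and $[\infty_\rho,p,q]$ give
$$E(p,q)\approx E(p,r)+E(r,q)\quad\text{if $p,q,r$ are pairwise adjacent}, \tag{3.2}$$
$$E(p,q)\approx0\quad\text{if }\rho\equiv\rho'. \tag{3.3}$$
Let $h$ be a translation of $\mathbb C$, or a homothety with ratio in $L$. It acts on nodes by $h(z,\rho)=(hz,\rho)$ and preserves adjacency.

**Lemma 3.** *$E(hp,hq)\approx E(p,q)$ for every translation $h$.*

*Proof.* We first prove this relation for two kinds of homotheties with ratio $s\in L$.

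(i) Suppose the centre of $h$ is the centre of $p$. We may assume $z=0$. Since $L$ is dense, there is $\zeta\ne1$ with $|\zeta|^2=s$ and $|\zeta-1||w|\equiv\rho'^2$. The nodes
$$(w,\rho'),\qquad(\zeta w,\rho'),\qquad(sw,\rho')$$
are adjacent to $p$. Consecutive ones are adjacent to each other, because $|sw-\zeta w|=|\zeta||\zeta-1||w|$. The relation follows from (3.2) and (3.3). By symmetry it also holds if $h$ is centred at $w$.

(ii) Suppose the centre $x$ of $h$ satisfies $|x-z|/|x-w|\equiv\rho/\rho'$. Then $r=(x,|x-z|/\rho)$ is adjacent to $p$ and $q$. By (3.2) and (i),
$$E(p,q)\approx E(p,r)+E(r,q)\approx E(hp,r)+E(r,hq)\approx E(hp,hq).$$

Apply (ii) with ratio $2$ and then (i) with ratio $1/2$. The composition is the translation by $t=z-x$. Choose $c\ne1$ with $c\equiv\rho/\rho'$. We have proved the relation for all $t$ on the Apollonius circle
$$|t|=c\,|t+w-z|.$$
This circle is the same for all translates of the pair $p,q$. Hence the relation holds for the additive group generated by the circle. Differences of points of a circle fill a disc, so this group is $\mathbb C$. ∎

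**Step 3: the action of $G$ on $M$ is trivial.**

Consider a wedge and choose coordinates in which $v=\infty_\rho$. Its boundary is $E(m,w)-E(m',w)$. By Lemma 3, the homology class of this boundary is fixed by all parabolic isometries that fix the centre of $v$. By symmetry, it is also fixed by those that fix the centre of $w$. These two subgroups generate $G$. By Lemma 2, $G$ acts trivially on $H_1(X)$.

Thus $G$ acts trivially on both ends of (3.1). Therefore $g\mapsto g-1$ is a homomorphism from $G$ to the abelian group $\operatorname{Hom}(H_1(X),\mathcal P/\mathcal P_X)$. Since $G$ is perfect, it acts trivially on $M$.

**Step 4: calculating with wedges.**

For $a\equiv\rho/\rho'$, $|z|\equiv\rho\rho'$ and $|\zeta|\in L$, put
$$R(a,\zeta)=[\infty_\rho,(0,\rho'),(\zeta z,\rho)]-[\infty_\rho,(0,\rho'),(z,\rho)]\in M .$$
By Steps 1 and 3, this element depends only on $a\in A/L$ and $\zeta$, and every wedge equals such an element. It follows that
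$$R(a,\zeta\zeta')=R(a,\zeta)+R(a,\zeta'),\qquad R(1,\zeta)=0 .$$
If $a\equiv|1-\zeta|$, the nodes $(z,\rho)$ and $(\zeta z,\rho)$ are adjacent. The wedge then differs from the boundary of a tetrahedron by two triangles of $X$. Hence, in $M$,
$$R(|1-\zeta|,\zeta)=\langle\zeta\rangle. \tag{3.4}$$
Given $a$ and $s\in L$, choose $\zeta$ with $|\zeta|^2=s$ and $|1-\zeta|\equiv a$. Then $R(a,s)=\langle\zeta\rangle+\langle\bar\zeta\rangle=0$. So every wedge equals $R(a,b)$ with $b\in B$.

We claim that
$$R(aa',b)=R(a,b)+R(a',b). \tag{3.5}$$
Let $b\ne1$ and put
$$v_1=\infty_1,\quad v_2=\infty_a,\quad w_1=(0,1),\quad w_2=(0,1/a').$$
Let $m_{ij}$ be a common neighbour of $v_i$ and $w_j$, and let $m$ be any node with centre $1$. The chain
$$c=\sum_{i,j}(-1)^{i+j}\big([v_i,w_j,m_{ij}]-[v_i,w_j,m]\big)$$
belongs to $\mathcal D$. For the rotation $g:z\mapsto bz$ we have, in $M$,
$$0=gc-c=\sum_{i,j}(-1)^{i+j}R\big(\lambda(v_i,w_j),b\big)-\partial\sum_{i,j}(-1)^{i+j}[v_i,w_j,m,gm].$$
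The four tetrahedra in the last sum have the same centres, so the last term is a cycle of class zero. This proves (3.5).

**Step 5: identifying $M$.**

We have obtained a homomorphism $R:(A/L)\otimes B\to M$, and $\Delta\circ R=\pm\mathrm{id}$ by the definition of $\Delta$. We show that $R$ is onto. By Lemma 2 and (3.4), it suffices to check that $\mathcal P$ is generated by the $\langle b\rangle$ with $b\in B$.

This is classical. Let $o$ be the circumcentre of a triangle $z_1z_2z_3$ in $\mathbb C$. Inversion in the circumcircle exchanges $o$ and $\infty$ and reverses orientation. So the five-term relation for $\infty,o,z_1,z_2,z_3$ expresses twice the class of $(\infty,z_1,z_2,z_3)$ through the three tetrahedra $(\infty,o,z_i,z_j)$. These have the required form, and $\mathcal P=2\mathcal P$.

Hence $\Delta:M\to(A/L)\otimes B$ is an isomorphism. By (3.1), $\mathcal P_X$ is the kernel of $\mathcal P\to(A/L)\otimes B$. We have proved the following.

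**Theorem 1.** *An element $\xi\in\mathcal P$ is the class of a $k$-polyhedron if and only if $\Delta\xi\in L\otimes B$. All vertices of the polyhedron can be chosen ideal.*

**Step 6: spanning a polygon.**

Let $\gamma=x_1\dots x_n$ be a closed polygon with distinct finite vertices, such that the triangles $x_1x_jx_{j+1}$ are nondegenerate. Let $c$ be the sum of these triangles. Let $d_j$ be the lengths of the diagonals issuing from $x_1$, and $\theta_j$ the dihedral angles of $c$ at them. Put
$$\sigma(\gamma)=\sum_j\{e^{d_j/2},e^{i\theta_j}\}\in K_2(\mathbb C).$$
For $C\subset A$, let $\{C,B\}$ be the subgroup generated by the symbols $\{a,b\}$ with $a\in C$, $b\in B$.

**Lemma 4.** *Suppose that $\lambda_e\in L$ for all sides of $\gamma$. Then $\gamma$ bounds an oriented $k$-surface if and only if $\sigma(\gamma)\in\{L,B\}$.*

*Proof.* By (F2), the condition says that $\Delta(c)$ lies in the image of $\mathcal P$ in $(A/L)\otimes B$. If a $k$-surface $c'$ spans $\gamma$, then $c-c'$ is a cycle and $\Delta(c)=\Delta(c-c')$. This proves necessity.

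For sufficiency, choose for each side a horosphere through its two ends. Let $m,m'$ be the two horoballs chosen at a vertex $x$. Take a third horosphere through $x$, centred in a direction perpendicular at $x$ to the directions of $m$ and $m'$. Its horoball has $\lambda=1/\sqrt2$ with both $m$ and $m'$. In this way we get a chain $c''$ of $k$-triangles with $\partial c''=\gamma-\gamma'$, where $\gamma'$ is a cycle of $X$.

Choose $c'\in\mathcal D$ with $\partial c'=\gamma'$. Since $c-c'-c''$ is a cycle, $\Delta(c')$ lies in the image of $\mathcal P$. By Step 5 and (3.1), $\gamma'$ bounds in $X$. Adding $c''$ and gluing the edges in pairs gives the surface. ∎

Now let $\gamma_t$ be a continuous semialgebraic family of such polygons with constant side lengths. Suppose it is defined over $k$, and that $\gamma_{t_0}$ bounds a $k$-surface for some $t_0\notin k$.

Consider the set of $t$ for which $\gamma_t$ bounds a surface with the same combinatorics and the same $\lambda_e$. It is semialgebraic over $k$, so its boundary points lie in $k$. Hence it contains a neighbourhood of $t_0$. By semialgebraic choice [4], the surface can be chosen continuously on a smaller neighbourhood.

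Any countable set, together with the coefficients defining the family, lies in a countable real closed field $k$. So Lemma 4 gives the following criterion.

**Theorem 2.** *The moving polygon $\gamma_t$ bounds, on some interval of $t$, a flexing oriented surface with finite or ideal vertices if and only if there is a countable set $C\subset A$ such that $\sigma(\gamma_t)\in\{C,B\}$ for uncountably many $t$.*

**Examples.**

Every such motion of a polygon in a plane satisfies the condition, since then $\sigma=0$.

Next, let a quadrilateral move so that one diagonal $d$ increases while the dihedral angle $\theta$ at this diagonal is constant. *It bounds a flexing surface on some interval if and only if $\theta/\pi$ is rational.*

Indeed, if $\theta/\pi$ is rational, then $\sigma=0$. Conversely, choose $t$ such that $\sigma(\gamma_t)\in\{C,B\}$ and $a=e^{d/2}$ is transcendental over $F=\mathbb Q(C,e^{i\theta})$. The relation between the symbols holds in a finitely generated extension of $F$. Take a discrete valuation $\nu$ of this extension that is trivial on $F$ and has $\nu(a)\ne0$. Its tame symbol shows that $e^{i\theta\nu(a)}$ is a product of integer powers of elements of $C$. So this number is positive, and therefore equals $1$.

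**Comparison with earlier results.**

In Euclidean space, A. Glazyrin and I. Pak [11] showed that not every unit rhombus bounds a surface of unit triangles. S. Anan'in and D. Korshunov [2] proved that the boundaries of the isometric realizations of a surface form an isotropic set for the Kapovich–Millson symplectic form. The lengths of the diagonals and the angles $\theta_j$ are action–angle coordinates for that form, so $\sigma$ can be viewed as a refinement of its hyperbolic analogue. Isotropy imposes nothing on a one-parameter motion, whereas Theorem 2 gives a necessary and sufficient condition.

The reasoning in Step 3 resembles the usual proof that $K_2$ is central in the Steinberg group [12].

## § 4. REMOVING SELF-INTERSECTIONS

Let $P$ be a connected $k$-polyhedron with ideal vertices, and let $K$ be its underlying surface. In this section we make $P$ embedded without changing its class modulo $\mathcal A_k$.

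We use Connelly's device [5] of replacing an edge by a part of a Bricard octahedron. It has been applied to many particular polyhedra; see, e.g., [3]. Here we combine it with an unknotting argument that works for every $P$.

**Step 1: frames and moves.**

A *frame* is a graph $\Gamma\subset K$ dividing $K$ into discs, together with a realization of $\Gamma$ with geodesic edges and finite or ideal vertices. It is *admissible* if each face is assigned a body containing its vertices. Filling each face by a chain with vertices in its body gives a cycle. The class of this cycle modulo $\mathcal A_k$ does not depend on the fillings; we call it the class of the frame. The edges of $P$ form an admissible frame.

We use two moves on an edge $uw$.

*Subdivision* replaces it by a path $u,x_0,\dots,x_n,w$, where the $x_j$ are distinct interior points of the edge, taken in any order.

A *crinkle* is determined by a half-turn $\tau$ and a point $N$. Put $S=\tau N$, $u'=\tau u$, $w'=\tau w$. Replace $uw$ by the path $uw'u'w$, and join $N$ and $S$ to the four vertices of this path. On $K$, the edge is replaced by a disc made of six triangles. The two adjacent faces receive the paths $uNw$ and $uSw$.

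**Lemma 5.** *Suppose finitely many moves are applied to an admissible frame. After an arbitrarily small change of their parameters, the result is admissible and has the same class.*

*Proof.* The moves depend continuously on their data, so it suffices to treat one move. For a subdivision, choose the $x_j$ with $\lambda(u,x_j)\in L$. They then lie in both adjacent bodies.

For a crinkle, choose $N$ and $S$ in the two adjacent bodies, with $u,w$ off the line $NS$. The half-turns exchanging $N$ and $S$ depend on an angle $\omega$. In the hyperboloid model, the scalar product of $u$ and $\tau w$ has the form $c_1+c_2\cos(2\omega+c_3)$ with $c_2\neq0$. So for a dense set of $\omega$ we have
$$\lambda(u,w')=\lambda(u',w)\in L .$$
Every other new edge is congruent to one of $uw,uN,uS,wN,wS$. Thus each new face lies in a body.

The class changes by that of the octahedron $O$ with poles $N,S$ and equator $uw'u'w$. The isometry $\tau$ preserves the orientation of space and acts on $O$ as the antipodal map, which has degree $-1$. Hence $[O]=-[O]$, and $[O]=0$. ∎

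**Step 2: the topological problem.**

A *spatial graph* is a map of $\Gamma$ that sends the ideal vertices to the sphere at infinity and embeds the rest in $\mathbb H^3$. It is *spannable* if it extends to a map of $K$ with the same property. All maps and isotopies are tame, and isotopies keep coinciding ideal vertices together.

Spannable spatial graphs with prescribed ideal vertices exist. To get one, embed $K$ in $\mathbb H^3$ and pull thin disjoint spikes through its exterior to the prescribed points.

Suppose an embedded disc in $\mathbb H^3$ meets a spatial graph exactly in an arc of an edge, and this arc cuts the disc in two. Draw the graph of a crinkle on the disc, with the arc as $uw'u'w$. We call the result of finitely many such operations an *inflation*.

*An inflation of a spannable graph is spannable.* Indeed, the disc can be shrunk to a narrow lens along the arc and turned about the arc until it lies in the spanning surface. The lens is pinched at its ends, so there is no twisting obstruction.

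For generic $N$ and $\tau$, no four vertices of a crinkle are coplanar. Also, its edges then avoid any given finite union of segments, except at $u$ and $w$. So, applying a generic crinkle to every edge of $P$, we get a frame $\Gamma_1$ that is a spatial graph. We shall make it spannable by further moves.

We use the upper half-space with a generic point at $\infty$, and project vertically to $\mathbb C$. Geodesic edges project to segments. The projection of $\Gamma_1$ is *regular*: apart from coinciding ideal vertices, its only multiple points are transversal crossings of two edges.

**Step 3: changing a crossing.**

**Lemma 6.** *Suppose two edges $e,f$ of a frame meet transversally at an interior point $q$ that lies on no other edge. Moves in an arbitrarily small neighbourhood of $q$ produce an inflation of either of the two graphs obtained by pushing $e$ off $f$.*

*Proof.* Use the Klein model centred at a point of $e$ close to $q$. Choose coordinates such that $e$ lies on the line $x=y$, $z=0$, the point $q$ is $(-\varepsilon,-\varepsilon,0)$, and $f$ is transversal to the plane $z=0$. Let $\tau$ be the half-turn about the $x$-axis, and put
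$$u=(-2\varepsilon,-2\varepsilon,0),\qquad w=(2\varepsilon,2\varepsilon,0),\qquad N=(\varepsilon,0,\eta).$$
Then $uw'u'w$ is a simple Z-shaped path in the plane $z=0$. It passes $q$ on the side $y<x$. The cones over it from $N$ and $S$ form an embedded disc.

The projection of this disc to $z=0$ meets the region $\{y\ge x,\ x+y<0\}$ only at $u$. In particular, it misses $q$. So the disc misses $f$ if $\eta$ is small. The mirror image of the construction in the plane $x=y$ gives the other graph. ∎

**Lemma 7.** *Let a frame be a spatial graph with regular projection. For any set of crossings, there are moves producing a spatial graph isotopic to an inflation of the graph in which these crossings are changed.*

*Proof.* Let $e$ be the lower and $f$ the upper edge at a crossing. Let $\Pi$ be the vertical plane containing $e$. The edge $f$ meets $\Pi$ at a point $q$ above a point $p\in e$. Take a point $o$ above $q$, and take $u,w\in e$ close to $p$ and on either side of it. Let $\tau$ be the half-turn about the normal to $\Pi$ at $o$.

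Then $uwu'w'$ is a thin convex quadrilateral in $\Pi$ with centre $o$, and $q$ lies inside the triangle $uow$. Choose a generic point $N\in\Pi$ so close to $o$ that the six triangles of the crinkle miss $q$.

The only double points of the new frame are transversal intersections of an edge at $N$ with an edge at $S$. Resolve them by Lemma 6, always pushing the edge at $N$ to the same side of $\Pi$. Up to isotopy, the result is an inflation of the graph in which $N$ and $S$ are pushed to opposite sides of $\Pi$.

In that graph the six triangles form an embedded disc. It is therefore an inflation of the graph in which the segment $uw$ is replaced by the path $uw'u'w$. This path passes over $f$.

Everything happens close to the vertical line through $p$, so different crossings can be treated independently. ∎

**Step 4: finding a suitable projection.**

Crossing changes in the projection of $\Gamma_1$ need not suffice, so we first enlarge the projection. Let $uw$ be the projection of an edge of $\Gamma_1$. A *zigzag* on it is a broken line
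$$u,\ x_0,\ o_1,\ x_1,\ \dots,\ o_n,\ x_n,\ w .$$
Here the *feet* $x_j$ are distinct interior points of $uw$, with $x_0$ closest to $u$ and $x_n$ closest to $w$. The points $o_j$ lie off the line $uw$.

**Lemma 8.** *There is a spannable spatial graph, with the same abstract graph and ideal vertices as $\Gamma_1$, in which every edge projects to a zigzag on the corresponding segment.*

*Proof.* Start with any spannable spatial graph with these ideal vertices. After an isotopy, its projection is regular and polygonal, and agrees with that of $\Gamma_1$ near the vertices. We may also assume that each projected edge begins with a short broken line $u,x_0,o_1$ free of crossings, and ends in the same way. Call these parts *end pieces*.

Mark the inner ends of the end pieces. Mark further points so that the rest of the projection is cut into arcs, each passing through at most one crossing, and only once. Choose all marked points off the lines of the projected edges of $\Gamma_1$.

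By a vertical isotopy, put each arc in its own horizontal plane, above all end pieces and in an order that respects the crossings. Consecutive pieces are joined by vertical segments over the marked points.

A thin horizontal layer containing one arc meets the rest of the graph only in these vertical segments. Tilt the arc so that its height is strictly monotone. It is then isotopic, within the layer, to any other monotone arc with the same ends whose projection is homotopic to its own in the plane punctured at the marked points.

Fix a generic point $m$ of $uw$ between the two end pieces. The fundamental group of the punctured plane is generated by narrow straight loops from $m$ around the punctures. So the projection of our arc is homotopic to a segment ending at $m$, followed by such loops and their inverses, followed by a segment starting at $m$.

Represent each loop by two long sides of a narrow triangle whose base lies on $uw$ near $m$. Choose all the feet distinct, and connect consecutive parts by two sides of very small triangles. Do this for every arc, and finally tilt the vertical segments along their edges. Each edge now projects to a zigzag. ∎

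Call the graph given by Lemma 8 the *model*. We may assume that the two segments at each foot have different directions.

Subdivide the edges of $\Gamma_1$ at the points above the feet, in the order given by the zigzags. Consider a piece $V=x_{j-1}o_jx_j$ of a zigzag, and let $uw$ be the corresponding edge of the subdivided frame. Take a point $o$ of very small height above $o_j$. Let $\tau$ be the half-turn about the normal at $o$ to the plane $uow$. Crinkle $uw$ using $\tau$ and a point $N$ very close to $o$.

The points $u',w'$ lie beyond $o$ on the geodesic rays from $u,w$ through $o$. So their projections tend to $o_j$ as the height of $o$ tends to zero. The quadrilateral $uwu'w'$ projects to a convex quadrilateral containing the projections of $N$ and $S$. The six triangles of the crinkle project into a narrow neighbourhood of $V$. Do this for all pieces $V$, and call the resulting frame $\Gamma_2$.

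*The projection of $\Gamma_2$ is also the projection of a spannable spatial graph.* To see this, extend the height of the model over $V$ to a piecewise linear function $h$ on the plane. Lift the projection of the path $uw'u'w$ to the graph of $h$. Lift the projected cone from $N$ slightly above this graph, and the projected cone from $S$ slightly below it.

We get an embedded disc close to the part of the model over $V$. The lifted path is isotopic to that part within the graph of $h$. The discs for different pieces meet each other, and the remaining parts of the edges, only at common feet. Thus we have obtained an inflation of a graph isotopic to the model, as required.

This property persists under small changes of the crinkles and of the point $\infty$. So we may assume that $\Gamma_2$ is a spatial graph with regular projection.

**Step 5: filling the faces.**

Two spatial graphs with the same regular projection and the same over- and undercrossings are isotopic, by linear interpolation of heights. Hence Lemma 7 transforms $\Gamma_2$ into a spannable frame. Apply Lemma 5 to the whole sequence of moves. A small perturbation preserves spannability, so we get an admissible spannable frame with the class of $P$.

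By piecewise linear approximation in the Klein model, this frame lies on an embedded surface made of finitely many geodesic triangles. Move each new vertex of the triangulation slightly into the body of its face. If the vertex lies on an edge of the frame, move it along that edge into both adjacent bodies. The surface stays embedded, and each of its triangles now lies in a body. This proves the following theorem.

**Theorem 3.** *For every connected $k$-polyhedron $P$ with ideal vertices there is an embedded $k$-polyhedron $P'$ of the same genus such that $[P']-[P]\in\mathcal A_k$.*

## § 5. THE STRONG BELLOWS CONJECTURE AND THE RIGIDITY CONJECTURE

Consider the following statements.

(a) Every flex of a polyhedron in $\mathbb H^3$ preserves its class in $\mathcal P$.

(b) In every flex consisting of connected embedded polyhedra, the enclosed solids are scissors congruent to one another.

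(c) The kernel of the Dehn invariant on $\mathcal P$ is countable.

(d) $\mathcal B(\mathbb C)=\mathcal B(\overline{\mathbb Q})$.

**From (a) to (b).**

Two positions enclose solids of the same class. If the solids are bounded, they are scissors congruent by Zylev's theorem [15].

Otherwise, cut their cusps by small horospheres, chosen so that the two solids have cross-sections of equal total area. These Euclidean cross-sections can be dissected into pairwise congruent triangles. Each triangle spans a tetrahedron with the centre of its horosphere, and corresponding tetrahedra are congruent. Removing them leaves two bounded polytopes of the same class, to which Zylev's theorem applies.

**From (b) to (c).**

Let $k$ be the field of real algebraic numbers, and let $\Delta\xi=0$. By Theorem 1, $\xi$ is the class of a $k$-polyhedron with ideal vertices. Apply Theorem 3 to each of its components, and then apply Lemma 1. We obtain a statement that depends on no conjecture.

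**Theorem 4.** *Every class in $\mathcal P$ with zero Dehn invariant has the form*
$$\eta+\sum_j\big([P^j_1]-[P^j_0]\big),$$
*where $\eta$ is a combination of tetrahedra with algebraic vertices and each $P^j_t$ is a flex of connected embedded polyhedra.*

If (b) holds, the sum vanishes. There are only countably many $\eta$, so (c) follows.

**From (c) to (d).**

Choose a countable algebraically closed field $F_0\subset\mathbb C$ with $\ker\Delta\subset\mathcal P(F_0)$. Let $\xi=\sum n_j[z_j]\in\mathcal B(\mathbb C)$.

Automorphisms of $\mathbb C$ preserve $\mathcal B(\mathbb C)$ and $\mathcal B(\overline{\mathbb Q})$. Applying one to $\xi$, we may assume that the real and imaginary parts of a transcendence basis of the field generated by the $z_j$ are algebraically independent over $F_0$. Let $F_1$ be the algebraic closure of this field. Let $F_2$ be the algebraic closure of the field generated by $F_0$ and the $\bar z_j$. Then $F_1$ and $F_2$ are linearly disjoint over $\overline{\mathbb Q}$.

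By (F1) and (F2), $\xi-\bar\xi\in\ker\Delta$. Hence $\xi$ is a combination of finitely many symbols $[w_i]$ with $w_i\in F_2$. Choose a homomorphism from the $\overline{\mathbb Q}$-algebra generated by the $w_i$ to $\overline{\mathbb Q}$. By linear disjointness it extends $F_1$-linearly, and then to a place $\mathbb C\to F_1\cup\{\infty\}$.

By (F3), this place fixes $\xi\in\mathcal P(F_1)$ and also sends $\xi$ into $\mathcal P(\overline{\mathbb Q})$. Therefore
$$\xi\in\mathcal P(\overline{\mathbb Q})\cap\mathcal B(\mathbb C)=\mathcal B(\overline{\mathbb Q}).$$

**From (d) to (a).**

We first recall how to express a nondegenerate tetrahedron through ideal ones. If it has two finite vertices, extend the edge between them to infinity. This writes it as a difference of two tetrahedra with fewer finite vertices.

Suppose it has one finite vertex $x$ and ideal vertices $p,q,r$. Let $p',q',r'$ be their reflections in $x$, and put
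$$T_0=xpqr,\quad T_1=xp'qr,\quad T_2=xp'q'r,\quad T_3=xp'q'r' .$$
Each union $T_i\cup T_{i+1}$ is an ideal tetrahedron, and $T_3$ is congruent to $T_0$. So $2[T_0]$ is the alternating sum of the three unions. All these constructions are continuous and semialgebraic, and they produce nondegenerate tetrahedra.

Any two positions of a flex are joined by a semialgebraic flex $P_t$. It suffices to show that $[P_t]$ is locally constant. Fix $t_0$, and cone from a point outside the planes of the faces of $P_{t_0}$. Near $t_0$ we get
$$[P_t]=\sum_j r_j[z_j(t)]\quad\text{in }\mathcal P(\mathbb C), \tag{5.1}$$
where the $r_j$ are rational and the $z_j$ are continuous semialgebraic functions with non-real values. Put $u_e(t)=e^{i\theta_e(t)}$.

Let $t_1>t_0$ be so close to $t_0$ that (5.1) holds on $[t_0,t_1]$ and all these functions are analytic on $(t_0,t_1]$. The case $t_1<t_0$ is the same. Choose a countable real closed field $k$ that contains $t_0,t_1$ and the $\lambda_e$, and over which the functions are defined. Over $\bar k=k(i)$ the functions generate a field $F$ of transcendence degree at most one. Evaluation at a point $s\in(t_0,t_1)\setminus k$ embeds $F$ in $\mathbb C$.

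We check that the Dehn invariant is constant. For bounded polyhedra this is known [9], [10]. By (F2),
$$\sum_e\lambda_e\wedge u_e=\sum_jr_j\,(1-z_j)\wedge z_j\quad\text{in }\Lambda^2(F^*\otimes\mathbb Q). \tag{5.2}$$
Choose a basis $\mu_l$ of the multiplicative group generated by the $\lambda_e$. The left side of (5.2) becomes $\sum_l\mu_l\wedge U_l$, where each $U_l$ is a monomial in the $u_e$.

Let $\nu$ be a discrete valuation of $F$ trivial on $\bar k$. Its tame symbol kills the right side of (5.2). Since the $\mu_l$ are multiplicatively independent, $\nu(U_l)=0$ for all $l$. So each $U_l$ has no zeros or poles and is constant. Therefore $\Delta[P_s]=\Delta[P_{t_0}]$.

By (d), the element $\eta=[P_s]-[P_{t_0}]$ lies in $\mathcal P(\overline{\mathbb Q})$. For $i=0,1$, evaluation at $t_i$ is a homomorphism from the $\bar k$-algebra generated by the numbers $z_j(s)$ to $\bar k$. Extend it to a place $\mathbb C\to\bar k\cup\{\infty\}$. By (F3) and (5.1),
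$$\eta=[P_{t_i}]-[P_{t_0}].$$
For $i=0$ this gives $\eta=0$. For $i=1$ it then gives $[P_{t_1}]=[P_{t_0}]$.

This closes the cycle of implications and proves our main result.

**Theorem 5.** *Statements (a), (b), (c) and (d) are equivalent. In particular, the Strong Bellows Conjecture for embedded polyhedra of finite volume in $\mathbb H^3$ is equivalent both to its extension to self-intersecting polyhedra and to the Rigidity Conjecture.*

**Discussion.**

By Theorem 5, a self-intersecting counterexample of finite volume in $\mathbb H^3$ would yield an embedded one. This is the kind of passage that was proposed in [1] for Euclidean space.

The Rigidity Conjecture implies the Strong Bellows Conjecture for bounded polyhedra in $\mathbb H^3$. We do not know whether the bounded case alone implies the Rigidity Conjecture. Our proof of Lemma 3 uses the Euclidean homotheties of a horosphere, which have no counterpart at a finite vertex. For the same reason, the method does not apply directly to spherical space or to Euclidean spaces of dimension at least five.
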